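\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Bc}{\mathbb B}
\newcommand{\Sym}{\mathcal A}
\newcommand{\Nul}{\mathcal N}
\newcommand{\Aop}{\mathbf A}
\newcommand{\Bop}{\mathbf B}
\newcommand{\Dop}{\mathbf D}
\newcommand{\Pop}{\mathbf P}
\newcommand{\diff}{\mathrm d}
\newcommand{\imag}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The global Holmgren problem in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among simply connected planar domains with analytic boundary, the quadrature domains are those for which every proper boundary arc admits a nontrivial biharmonic function vanishing there to order three. This is due to Hedenmalm, who asked what happens in higher dimensions. We show that in $\R^n$, $n\ge3$, the only bounded domain with connected analytic boundary and the corresponding property is \emph{the ball}. The reason is a Hartogs phenomenon: near a non-umbilic boundary point, such functions cannot have small singular sets. The same holds for $\Delta^N$ and vanishing of order at least $3N/2$. For an ellipsoid with a unique shortest axis, we prove that three vanishing data on an \emph{arbitrarily small} boundary patch force a biharmonic function to be zero.
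\end{abstract}
\maketitle

\section{Introduction}

\subsection{Basic notation}
Unless otherwise stated, $n\ge3$ and $\Omega$ is a bounded domain in $\R^n$ with real-analytic boundary. We write $B(x,r)$ for real balls, $B_r=B(0,r)$, $\Sph=\partial B_1$, and $\Bc_r$ for the ball of radius $r$ about $0$ in $\C^n$. The product $\zeta\cdot x$ is complex bilinear. A \emph{patch} is a nonempty relatively open set $I\subset\partial\Omega$, and it is \emph{proper} if it is not dense. A boundary point is \emph{umbilic} if all principal curvatures there are equal.

A solution of $\Delta^Nu=0$ is called \emph{$N$-harmonic}. It is \emph{$R$-flat on $I$} if it is $C^{2N-1}$-smooth up to $I$ and its derivatives of order less than $R$ vanish on $I$. When $R\ge N$, such a function extends real-analytically across $I$, by the theorem of Morrey and Nirenberg \cite{MN}.

\subsection{The global Holmgren problem}
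By Holmgren's theorem, an $N$-harmonic function which is $2N$-flat on a patch vanishes. On a proper patch, $N$-flatness never suffices, since the Dirichlet data may be chosen freely elsewhere. Hedenmalm \cite{Hed} raised the question of the intermediate range.

\begin{prob}
Let $N<R<2N$. Must a function which is $N$-harmonic \emph{throughout} $\Omega$ and $R$-flat on $I$ vanish identically?
\end{prob}

The basic case is $(N,R)=(2,3)$. For planar Jordan domains with analytic boundary it is solved in \cite{Hed}; see also the earlier paper \cite{BH}. Uniqueness fails on every proper arc if $\Omega$ is a quadrature domain, that is, a rational conformal image of the disk, and it holds on every arc otherwise. In particular it holds for non-circular ellipses. The proof rests on the Schwarz function, and hence on complex multiplication. The problem in $\R^n$ is posed in \cite{Hed}, where certain necessary identities are derived for $n=3$. As far as we know, no analogue of the planar results has been obtained.

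\subsection{A Hartogs phenomenon at the boundary}
Our first theorem is local, and involves no growth condition on $u$.

\begin{thm}\label{thm-H}
Let $n\ge3$ and $3N/2\le R<2N$, and let $x_0\in\partial\Omega$ be non-umbilic. For every $\delta>0$ there is an $\epsilon\in(0,\delta)$ with the following property. If $u$ is $N$-harmonic in $\Omega\cap B(x_0,\delta)$ and $R$-flat on
\[
\partial\Omega\cap\big(B(x_0,\delta)\setminus\bar B(x_0,\epsilon)\big),
\]
then $u$ extends real-analytically across $\partial\Omega\cap\bar B(x_0,\epsilon)$, and is $R$-flat there too.
\end{thm}

This identifies the higher-dimensional counterpart of Hedenmalm's class of exceptional domains.

\begin{cor}\label{cor-ball}
Let $n\ge3$ and $3N/2\le R<2N$, and suppose that $\partial\Omega$ is connected. The following are equivalent:
\begin{enumerate}
\item[(i)] for every proper patch $I$, some nontrivial $N$-harmonic function in $\Omega$ is $R$-flat on $I$;
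\item[(ii)] $\Omega$ is a ball.
\end{enumerate}
\end{cor}

\begin{rem}\label{rem-ex}
In the plane, uniqueness does not depend on the arc. In higher dimensions it can depend on the patch. In Section \ref{sec-ex} we find domains in $\R^4$, other than balls, with a nontrivial biharmonic function which is $3$-flat off a single boundary point. By Theorem \ref{thm-H} that point is umbilic, and uniqueness holds for other proper patches.
\end{rem}

\subsection{Ellipsoids and arbitrary patches}
The patches supplied by Theorem \ref{thm-H} are large. Our second theorem allows any patch, and carries the result for ellipses to all dimensions.

\begin{thm}\label{thm-E}
Let $\Omega=\{x\in\R^n:\sum x_j^2/a_j^2<1\}$, where $n\ge3$ and $a_1\ge\dots\ge a_{n-1}>a_n>0$. If $u$ is biharmonic in $\Omega$ and $3$-flat on some patch, then $u\equiv0$.
\end{thm}

\subsection{Methods, related work, and open cases}
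For Theorem \ref{thm-H}, we attach to $u$ a holomorphic function on the quadric of complex null directions. In the plane this quadric is two points. For $n\ge3$ it contains compact curves, which forces the function to be constant. Directions tangent to the boundary are the difficulty, and they are handled by a division lemma. That lemma is a case of the microlocal division theorem of Sato, Kawai and Kashiwara \cite{SKK}; we prove it directly, with norms modeled on those of Boutet de Monvel and Kr\'ee \cite{BK}. We also use logarithmic wave expansions like those of Hamada \cite{Ham}. A related rigidity, for point-to-point reflection of harmonic functions, was found by Ebenfelt and Khavinson \cite{EK}.

For Theorem \ref{thm-E}, we continue a layer potential analytically through the family of confocal quadrics, past the focal ellipsoid. The classical ingredients are ellipsoidal harmonics (see \cite{Vol}), Ivory's lemma, and a support theorem of Radon type (compare \cite{Str,TK}).

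We do not settle the range $N<R<3N/2$. Nor do we settle small patches on general domains, or on ellipsoids with a repeated shortest axis, such as prolate spheroids.

\section{The proof of Theorem \ref{thm-H} and its corollary}

\subsection{Normalization}
Inversions preserve umbilics, and the Kelvin transform $|x|^{2N-n}u(x/|x|^2)$ preserves $N$-harmonicity and flatness. After inversion in an exterior tangent sphere and a similarity, we may assume that $x_0=0$, that $\Omega\subset\{x_n>|x|^2\}$, and that near $0$ the boundary is the zero set of
\[
q(x)=x_n-\phi(x_1,\dots,x_{n-1}),\qquad
\phi=\sum_{j<n}\kappa_jx_j^2+\mathrm O(|x|^3),\qquad\kappa_1\ne\kappa_2 .
\]
Put $m=2N-R$, so that $1\le m$ and $2m\le N$. Let $\Nul=\{\zeta\in\C^n\setminus\{0\}:\zeta\cdot\zeta=0\}$. The function $t\mapsto q(t\zeta)$ has a simple zero at $0$ when $\zeta_n\ne0$. It has a zero of order exactly two when $\zeta=\zeta^\pm:=(1,\pm\imag,0,\dots,0)$.

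\subsection{Division of analytic symbols}
Let $\Sym_r$ be the Banach space of formal series $v=\sum_{j\ge0}v_j(x)\hbar^j$, with $v_j$ holomorphic in $\Bc_r$ and
\[
\|v\|=\sup_j\frac{r^j}{j!}\sup_{\Bc_r}|v_j|<\infty .
\]
Bounded holomorphic functions are regarded as series with one term. Congruences modulo powers of $q$ are understood termwise, for germs at $0$. For $\zeta\in\Nul$ we put $\Delta_\zeta=2\zeta\cdot\nabla+\hbar\Delta$.

\begin{lem}\label{lem-div}
Suppose $\zeta^0\in\Nul$ and $q(t\zeta^0)$ has a zero of finite order $e$ at $t=0$. Given $k\ge1$ and $r>0$, there are $r'>0$ and bounded operators $T_\zeta:\Sym_r\to\Sym_{r'}$, holomorphic in $\zeta\in\Nul$ near $\zeta^0$, such that
\[
\Delta_\zeta^{ek}T_\zeta f=0,\qquad T_\zeta f\equiv f\pmod{q^k}.
\]
If $e=1$, these two properties determine $T_\zeta f$.
\end{lem}

\begin{proof}
Complete $\zeta$ to a basis of $\C^n$, depending holomorphically on $\zeta$, with coordinates $(t,w)=(t,y,z)$, $z\in\C^{n-2}$, in which $\zeta\cdot\nabla=\partial_t$ and $\Delta=2\partial_t\partial_y+\Delta_z$. On formal power series in $(t,w,\hbar)$, put
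\[
\Theta=\hbar(1+\hbar\partial_y)^{-1}\nabla_z,\qquad
\Lambda=\tfrac12\Theta\cdot\nabla_z,\qquad E=e^{t\Lambda}.
\]
Then $\Delta_\zeta=2(1+\hbar\partial_y)(\partial_t+\Lambda)$, and
\[
E(\partial_t+\Lambda)E^{-1}=\partial_t,\qquad
EzE^{-1}=z+t\Theta,\qquad EyE^{-1}=y-\tfrac t2\Theta\cdot\Theta .
\]
For $0<\tau,\rho<\frac12$, let $X_{\tau,\rho}$ be the Banach space with the norm
\[
\Big\|\sum c_{i\alpha j}t^iw^\alpha\hbar^j\Big\|
=\sum|c_{i\alpha j}|\,\tau^i\rho^{|\alpha|+2j}\frac{\alpha!}{(|\alpha|+j)!}.
\]
Cauchy's estimates give a bounded inclusion $\Sym_r\subset X_{\tau,\rho}$ for all small $\tau,\rho$. Conversely, each $X_{\tau,\rho}$ is boundedly included in some $\Sym_{r'}$.

Testing on monomials, we see that $\|t\|\le\tau$, $\|w_i\|\le\rho$ and $\|\hbar\partial_{w_i}\|\le\rho$ as operators on $X_{\tau,\rho}$. Hence $\|\Theta_i\|\le2\rho$. On terms of degree $d=|\alpha|+j$, the operator $\partial_{w_i}$ has norm at most $d/\rho$. So on such terms $\Lambda$, which lowers $d$, has norm at most $nd$, and $E^{\pm1}$ has norm at most $e^{nd}$. It follows that $E^{\pm1}$ maps $X_{\tau,\rho}$ boundedly into $X_{\tau,e^{-n}\rho}$.

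Let $M=ek$, and write $q(t\zeta^0)^k=ct^M+\mathrm O(t^{M+1})$ with $c\ne0$. The operator $\tilde Q=Eq^kE^{-1}$ is obtained by substituting the commuting operators $t$, $y-\frac t2\Theta\cdot\Theta$, $z+t\Theta$ in the power series of $q^k$. Therefore
\[
\|\tilde Q-ct^M\|\le C\big(\tau^{M+1}+\rho+|\zeta-\zeta^0|\big).
\]
Choosing first $\tau$, and then $\rho$ and $|\zeta-\zeta^0|$ small, we make this less than $|c|\tau^M/2$. Let $J$ be the operator which discards the powers $t^i$ with $i<M$ and then divides by $t^M$. As $\|J\|\le\tau^{-M}$, the operator $J\tilde Q$ is invertible. With $\psi=(J\tilde Q)^{-1}JEf$, the series $Ef-\tilde Q\psi$ has degree less than $M$ in $t$. So
\[
T_\zeta f:=E^{-1}(Ef-\tilde Q\psi)=f-q^kE^{-1}\psi
\]
has the required properties.

Finally let $\zeta_n\ne0$, and suppose $\Delta_\zeta^kv=0$ and $v\equiv0\pmod{q^k}$. The first nonzero coefficient of $v$ would be annihilated by $(\zeta\cdot\nabla)^k$, and would vanish to order $k$ on a hypersurface transversal to $\zeta$. This is impossible, so $v=0$.
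\end{proof}

\subsection{A consequence of Green's formula}
Let $u$ be as in Theorem \ref{thm-H}, with $\epsilon$ still to be chosen. Take $\chi\in C_c^\infty(B_{2\epsilon})$ equal to $1$ near $\bar B_\epsilon$. The function $\Delta^N(\chi u)$ vanishes near $\bar B_\epsilon$ and is smooth on $\bar\Omega$. We put
\[
\mu(V)=\int_\Omega V\,\Delta^N(\chi u)\,\diff x .
\]
For $v\in\Sym_r$ and $|\zeta|<2$, we define a holomorphic function on $\Bc_{r/4}$ by
\[
[v]_\zeta(x)=\sum_{j\ge0}v_j(x)\frac{(\zeta\cdot x)^j}{j!}.
\]

\begin{lem}\label{lem-green}
Given $r>0$, there are $\epsilon_0>0$ and a neighborhood $U^*$ of $\zeta^*=(\imag,0,\dots,0,-1)$ in $\Nul$, both independent of $u$, with the following property. If $\epsilon<\epsilon_0$, $\zeta\in U^*$, $v\in\Sym_r$, $\Delta_\zeta^Nv=0$ and $v\equiv0\pmod{q^m}$, then $\mu([v]_\zeta)=0$.
\end{lem}

\begin{proof}
Fix $\varrho<\min(1,\delta,r/4)$ so small that $\partial\Omega\cap B_\varrho$ is connected and given by $q=0$. Put $\eta=\varrho^2/10$ and $\epsilon_0=\eta/4$. On $\bar\Omega$ we have $\re(\zeta^*\cdot x)\le-|x|^2$. So for $\zeta$ near $\zeta^*$ and $x\in\bar\Omega\cap B_\varrho$,
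\[
\re(\zeta\cdot x)<\eta,\qquad\text{and}\qquad
\re(\zeta\cdot x)<-2\eta\quad\text{if }|x|\ge\varrho/2 .
\]
Let $f_j(w)=\frac{w^j}{j!}\big(\log(-w)-\sum_{i=1}^j\frac1i\big)$ for $j\ge0$, and extend the relation $f_j'=f_{j-1}$ to all integers $j$. For $\eta<s<2\eta$, the series
\[
V_s(x)=\sum_{j\ge0}v_j(x)f_j(\zeta\cdot x-s)
\]
converges near $\bar\Omega\cap B_\varrho$ and vanishes to order $m$ on $\partial\Omega\cap B_\varrho$. Moreover, $\Delta^NV_s=\sum_j(\Delta_\zeta^Nv)_jf_{j-N}(\zeta\cdot x-s)=0$.

Take $\chi_1\in C_c^\infty(B_\varrho)$ equal to $1$ on $B_{\varrho/2}$. The function $(\chi_1-\chi)u$ is smooth on $\bar\Omega$ and vanishes to order $R$ on $\partial\Omega$. Since $R+m=2N$, Green's formula has no boundary terms, and gives
\[
\mu(V_s)=\int_\Omega V_s\,\Delta^N(\chi_1u)\,\diff x .
\]
The right side involves only points with $|x|\ge\varrho/2$, so it is holomorphic in the disk $|s|<2\eta$. The left side involves only points with $|\zeta\cdot x|<\eta$. When $s$ goes once around the circle $|s|=3\eta/2$, it increases by
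\[
2\pi\imag\,\mu\Big(\sum_jv_j\frac{(\zeta\cdot x-s)^j}{j!}\Big).
\]
This expression must therefore vanish identically. It is holomorphic for $|s|<2\eta$, and we put $s=0$.
\end{proof}

\subsection{Conclusion of the argument}
\begin{proof}[Proof of Theorem \ref{thm-H}]
\emph{Step 1: the choice of $\epsilon$.}
Fix a ball $D$ with $\bar D\subset\Omega$. For $\psi\in L^2(D)$, let $V_\psi$ solve $\Delta^NV_\psi=\psi$ in $\Omega$ with zero Dirichlet data. Each $V_\psi$ is real-analytic at $0$ by \cite{MN}. By Baire's theorem, there is an $r>0$ such that all the $V_\psi$ extend holomorphically to $\Bc_{2r}$.

Lemma \ref{lem-div} at $\zeta^\pm$, with $e=2$ and $k=m$, gives operators $T^\pm_\zeta:\Sym_r\to\Sym_{r_1}$, where $r_1\le r$. Here $\zeta$ ranges over $U^\pm$, the intersection of $\Nul$ with a small ball about $\zeta^\pm$. Since $2m\le N$,
\begin{equation}\label{eq-Tpm}
\Delta_\zeta^NT_\zeta^\pm f=0,\qquad T^\pm_\zeta f\equiv f\pmod{q^m}.
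\end{equation}
Let $\mathcal Q$ be the projective quadric defined by $\Nul$, and let $\mathcal C\subset\mathcal Q$ be the conic on which only $\zeta_1,\zeta_2,\zeta_n$ may be nonzero. The only points of $\mathcal C$ with $\zeta_n=0$ are those given by $\zeta^\pm$. So for small $\eta>0$, the set
\[
U=\{\zeta\in\Nul:\ 1<|\zeta|<2,\ |\zeta_n|>\eta|\zeta|\}
\]
contains $\zeta^*$, and the images of $U,U^+,U^-$ in $\mathcal Q$ cover $\mathcal C$. The image of $U$ is a ball bundle over the sphere of dimension $n-2$. As $n\ge3$, \emph{the set $U$ is connected}.

We now use Lemma \ref{lem-div} with $e=1$ and $k=N$. By compactness and uniqueness, it gives a holomorphic family $T_\zeta:\Sym_{r_1}\to\Sym_{r_2}$, $\zeta\in U$, where $r_2\le r_1$. We take $\epsilon<r_2/10$ so small that Lemma \ref{lem-green} applies to $\Sym_{r_2}$ and $B_{2\epsilon}\cap D=\emptyset$. This choice does not depend on $u$.

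\emph{Step 2: a constant function on the quadric.}
Lemma \ref{lem-green} and analytic continuation in $\zeta$ show that
\begin{equation}\label{eq-null}
\mu([T_\zeta f]_\zeta)=0\quad\text{for all }\zeta\in U,\qquad
\text{if }f\in\Sym_{r_1},\ f\equiv0\pmod{q^m}.
\end{equation}
For a bounded holomorphic function $\varphi$ on $\Bc_r$, put
\[
G(\varphi,\zeta)=\mu([T_\zeta\varphi]_\zeta)\quad(\zeta\in U),\qquad
G(\varphi,\zeta)=\mu([T^\pm_\zeta\varphi]_\zeta)\quad(\zeta\in U^\pm).
\]
The definitions agree on $U\cap U^\pm$. Indeed, there $T_\zeta T_\zeta^\pm\varphi=T_\zeta^\pm\varphi$ by \eqref{eq-Tpm} and uniqueness, and we may apply \eqref{eq-null} to $f=T_\zeta^\pm\varphi-\varphi$.

Uniqueness also shows that $T_{c\zeta}\varphi$ arises from $T_\zeta\varphi$ on replacing $\hbar$ by $\hbar/c$. So $G(\varphi,\cdot)$ is homogeneous of degree $0$ on $U$, and by continuation also on $U^\pm$. It thus defines a holomorphic function on a connected neighborhood of $\mathcal C$ in $\mathcal Q$.

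This function is constant on each compact curve $\sigma\mathcal C$, where $\sigma\in\mathrm{SO}(n,\C)$ is close to the identity. The curves for which $\sigma$ fixes a given point of $\mathcal C$ fill an open subset of $\mathcal Q$, as stereographic projection from that point shows. Hence $G(\varphi,\zeta)=G(\varphi)$ \emph{does not depend on $\zeta$}. The functional $G$ is bounded in the supremum norm on $\Bc_r$. By \eqref{eq-null}, it annihilates the functions divisible by $q^m$.

\emph{Step 3: $G=\mu$ on $N$-harmonic functions.}
Let $\varphi=p(x)(\zeta\cdot x)^j$, where $\zeta\in U$ and $p$ is a polynomial of degree less than $N$. Each application of $\Delta_\zeta$ lowers the degree of the factor $p$, so $\Delta_\zeta^N\varphi=0$. Hence $T_\zeta\varphi=\varphi$, and $G(\varphi)=G(\varphi,\zeta)=\mu(\varphi)$.

The powers $(\zeta\cdot x)^j$ with $\zeta\in U$ span the harmonic polynomials. Every $N$-harmonic polynomial has an Almansi expansion $\sum_{i<N}x_n^iH_i$ with harmonic polynomials $H_i$. So $G=\mu$ on $N$-harmonic polynomials. By Taylor expansion, $G=\mu$ on all holomorphic $N$-harmonic functions in $\Bc_{2r}$. In particular, $\mu(V_\psi)=G(V_\psi)=0$, as $V_\psi$ is divisible by $q^N$.

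\emph{Step 4.}
Let $w$ solve $\Delta^Nw=\Delta^N(\chi u)$ in $\Omega$ with zero Dirichlet data. Then $\int w\psi\,\diff x=\mu(V_\psi)=0$ for all $\psi\in L^2(D)$. The $N$-harmonic function $\chi u-w$ therefore vanishes on $D$, and hence on $\Omega$. Thus $u$ is smooth up to $\partial\Omega\cap\bar B_\epsilon$, with zero Dirichlet data. It extends analytically across this set by \cite{MN}, and $R$-flatness follows by analytic continuation along $\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ball}]
If $\Omega$ is not a ball, its connected boundary has a non-umbilic point $x_0$. By Theorem \ref{thm-H}, for small $\epsilon$, an $N$-harmonic function which is $R$-flat on $\partial\Omega\setminus\bar B(x_0,\epsilon)$ has zero Dirichlet data on all of $\partial\Omega$. It then vanishes, so (i) fails.

In the unit ball, take $y\in\Sph\setminus I$. The function $(1-|x|^2)^{2N-1}|x-y|^{2-n-2N}$ is a Kelvin transform of the $(2N-1)$-st power of an affine function. So it is $N$-harmonic, and it is $(2N-1)$-flat on $I$.
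\end{proof}

\section{Confocal ellipsoids and the proof of Theorem \ref{thm-E}}

\subsection{A pair of harmonic functions}
Let $u$ be biharmonic in the ellipsoid and $3$-flat on $I$. Write $a=a_n$, and
\[
\Dop=\sum a_j^{-2}x_j\partial_j,\qquad\Bop=\sum a_j^{-2}\partial_j^2,\qquad b=\sum a_j^{-2}.
\]

\begin{lem}\label{lem-pair}
The functions $h=\Delta u$ and $k=a(2\Bop u-\Dop h-bh)$ are harmonic in $\Omega$. On $I$ they satisfy $h=0$, $k+a\Dop h=0$ and $\Dop k=0$.
\end{lem}

\begin{proof}
Harmonicity follows from $[\Delta,\Dop]=2\Bop$, and the first two identities from flatness. Put $Q=\sum a_j^{-2}x_j^2-1$ and $p_i=\sum a_j^{-2i}x_j^2$. Near $I$, the function $u$ is divisible by $Q^3$. It follows that $h=Q\psi$ and $\Bop u=(p_3/p_2)h+\mathrm O(Q^2)$. On $I$, the equation $\Delta h=0$ reads $2\Dop\psi=-b\psi$. So on $I$ we have $\Dop h=2p_2\psi$ and
\[
\Dop^2h=4p_3\psi+4p_2\Dop\psi=(2p_3/p_2-b)\Dop h=2\Dop\Bop u-b\Dop h .\qedhere
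\]
\end{proof}

\subsection{Confocal coordinates}
Put $\beta_j=a_j^2-a^2$ and $\beta(\theta)=\sum\beta_j\theta_j^2$, so that $\beta_{n-1}>\beta_n=0$. Let
\[
c_j=\beta_j+s^2,\qquad\Aop_s=\operatorname{diag}(\sqrt{c_1},\dots,\sqrt{c_{n-1}},s).
\]
We allow complex $s$ with $\re s^2>-\beta_{n-1}$. We identify $\partial\Omega$ with $\Sph$ by means of $\Aop_a$. In the coordinates $x=\Aop_s\omega$, $\omega\in\Sph$, we have $\partial_s=a\Dop$ at $s=a$. With $L_{ij}=\omega_i\partial_{\omega_j}-\omega_j\partial_{\omega_i}$, the chain rule gives
\[
\Pop_s:=\partial_s^2+\sum_{j<n}\frac s{c_j}\,\partial_s+\sum_{i<j}\frac{s^2L_{ij}^2}{c_ic_j}=\kappa(s^2,\omega)\Delta,
\]
where
\[
\kappa(p,\omega)=\omega_n^2+\sum_{j<n}\frac{p\,\omega_j^2}{\beta_j+p}.
\]
The operator $\Pop_s$ has holomorphic coefficients, also at $s=0$, and is invariant under $s\mapsto-s$.

For $\theta\in\Sph$, we consider the squared distance
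\begin{equation}\label{eq-ivory}
\ell_{s,s',\omega}(\theta)=(\Aop_s\omega-\Aop_{s'}\theta)\cdot(\Aop_s\omega-\Aop_{s'}\theta)=\beta(\theta)-2\xi\cdot\theta+c,
\end{equation}
where $\xi=\Aop_s\Aop_{s'}\omega$ and $c=\beta(\omega)+s^2+s'^2$. Its symmetry in $s$ and $s'$ is Ivory's lemma. We put $\gamma=n/2-1$.

\begin{lem}\label{lem-lame}
There are an orthonormal basis of $L^2(\Sph)$ consisting of real spherical harmonics $Y$, and functions $e_Y,f_Y$ with $\Pop_s[e_YY]=\Pop_s[f_YY]=0$, which have the following properties. Here $l$ is the degree of $Y$, and the constants are independent of $Y$.
\begin{enumerate}
\item[(a)] $e_Y(s)Y(\omega)$ is a harmonic polynomial in $\Aop_s\omega$, and $e_Y^2$ is a polynomial in $s^2$ of degree at most $l$. At $s=a$, we have $e_Y=1$ and $e_Y'f_Y-e_Yf_Y'=1$.
\item[(b)] On compact subsets of $(0,\infty)$, we have $e_Y>0$, $e_Y'/e_Y\asymp l$, and $0<e_Yf_Y\le C$.
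\item[(c)] For each $p<a^2$, the numbers $e_Y(s)$ decay exponentially in $l$, uniformly for $-\beta_{n-1}<s^2\le p$.
\item[(d)] For a constant $c_0>0$ and $0<s<s'$,
\[
e_Y(s)f_Y(s')Y(\omega)=c_0\int_\Sph\ell_{s,s',\omega}^{-\gamma}\,Y\,\diff\theta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The symmetric operators $\sum_{i<j}L_{ij}^2/(c_ic_j)$, $s>0$, commute with each other. For distinct $\beta_j$ this classical fact follows from partial fractions and $[L_{ij}^2,L_{ik}^2+L_{jk}^2]=0$, and the general case follows by continuity. The operators also commute with the coordinate reflections, and they preserve the degree of spherical harmonics. We choose a joint eigenbasis. Then $\Pop_s[eY]=0$ becomes
\[
(\varpi e')'=\varpi V_Ye,\qquad\varpi=\sqrt{c_1\cdots c_{n-1}},
\]
where $V_Y\ge0$, and $V_Y\asymp l^2$ on compact subsets of $(0,\infty)$.

Let $H_Y$ be the harmonic polynomial, of degree at most $l$, with $H_Y(\Aop_a\omega)=Y(\omega)$. It has the parities of $Y$. The coefficient $e(s)$ of $H_Y(\Aop_s\omega)$ along any basis element solves the corresponding equation and is even or odd in $s$. So $\varpi ee'$ vanishes at $0$ and is nondecreasing, which makes $e^2$ nondecreasing for $s\ge0$. Hence only the coefficient $e_Y$ along $Y$ is nonzero, and it is positive and nondecreasing for $s>0$. Put
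\[
f_Y(s)=e_Y(s)\int_s^\infty\frac{\varpi(a)\,\diff t}{\varpi(t)e_Y(t)^2}.
\]
This gives (a). Comparison in the Riccati equation for $e_Y'/e_Y$ gives (b), and so (c) for real $s$.

Now let $s=\imag\tau$, with $0\le\tau<\sqrt{\beta_{n-1}}$, and write $\Aop_s\omega=(x',\imag t)$. As a function of $(x',t)$, $H_Y(x',\imag t)$ solves the wave equation. Its value at our point depends on the Cauchy data on the ball in $\R^{n-1}$ with center $x'$ and radius $\tau|\omega_n|$. This ball lies in the focal ellipsoid $\Aop_0\bar B_1$, because for $\eta\in\R^{n-1}$,
\[
x'\cdot\eta+\tau|\omega_n||\eta|\le\Big(\sum_{j<n}(\beta_j-\tau^2)\eta_j^2+\tau^2|\eta|^2\Big)^{1/2}=\Big(\sum_{j<n}\beta_j\eta_j^2\Big)^{1/2}.
\]
The focal ellipsoid is compact in $\Aop_{a/2}B_1$. So Kirchhoff's formula and interior derivative estimates give $|e_Y(\imag\tau)|\le Ce_Y(a/2)\|Y\|_\infty$. As $\|Y\|_\infty$ grows polynomially in $l$, (c) follows.

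For (d), fix $s'$. Consider the function equal to $f_Y(s')H_Y$ inside $\Aop_{s'}\Sph$, and to $e_Y(s')f_Y(s)Y(\omega)$ outside. It is continuous, harmonic off this surface, and tends to $0$ at infinity. On the surface, the normal derivative is $\kappa^{-1/2}\partial_s$ and the area element is $\varpi\kappa^{1/2}\diff\omega$. So by the Wronskian identity, the function is the Newtonian potential of the image of $\varpi(a)Y\diff\omega$.
\end{proof}

\subsection{A support lemma}
As we make no growth assumption, boundary values will be analytic functionals. We use their standard properties \cite[Chapter 9 and Section 15.1]{Hor}. An analytic functional $T$ carried by a compact subset of $\R^d$ has a smallest real carrier, called its support. The Paley--Wiener theorem states that $T$ is carried by a compact convex set $K'\subset\R^d$ if and only if
\[
|T(e^{-\zeta\cdot x})|\le C_\eta\exp\big(\max_{x\in K'}(-\re\zeta\cdot x)+\eta|\zeta|\big)\quad\text{for all }\eta>0 .
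\]

\begin{lem}\label{lem-supp}
Let $T\ne0$ be such a functional, with support $K$, and let $\ell_0$ be a real affine function with $\min_K\ell_0=0$. The function $\Psi(\ell)=T(\ell^{-\gamma})$, defined for complex affine $\ell$ with $\re\ell>0$ on $K$, has no holomorphic extension to a neighborhood of $\ell_0$.
\end{lem}

\begin{proof}
Suppose it has one. After a translation, $\ell_0=\zeta_0\cdot x$. Write $\ell=c+\zeta\cdot x$. For some $\delta>0$ and all $\zeta$ near $\zeta_0$, the function $\Psi$ is then holomorphic in $c$ outside the half-strip $\re c\le-2\delta$, $|\im c|\le\delta$. Hankel's formula
\[
\frac{\tau^{\gamma-1}}{\Gamma(\gamma)}\,T(e^{-\tau\zeta\cdot x})=\frac1{2\pi\imag}\int e^{\tau c}\,\Psi(c+\zeta\cdot x)\,\diff c,
\]
with the contour moved close to that half-strip, gives $T(e^{-\tau\zeta\cdot x})=\mathrm O(e^{-\delta\tau})$ as $\tau\to+\infty$.

Let $H(\zeta)$ be the upper regularization of $\limsup_{\tau\to\infty}\tau^{-1}\log|T(e^{-\tau\zeta\cdot x})|$. It is plurisubharmonic and positively homogeneous, with $H(\zeta)\le C|\re\zeta|$ and $H(\zeta_0)\le-\delta$. For real $\xi,\eta$, apply the Phragm\'en--Lindel\"of principle to $w\mapsto H(w\xi+\imag\eta)$ in the two quadrants of $\re w>0$. The result is $H(\xi+\imag\eta)\le H(\xi)$. So $H(\xi)=\sup_\eta H(\xi+\imag\eta)$ is convex, and $H(\xi)=\max_{K'}(-\xi\cdot x)$ for a compact convex set $K'$. By Hartogs' lemma and the Paley--Wiener theorem, $K\subset K'$. But $\ell_0\ge\delta$ on $K'$, a contradiction.
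\end{proof}

\subsection{Conclusion of the argument}
\begin{proof}[Proof of Theorem \ref{thm-E}]
\emph{Step 1: a chord and a cap.}
Fix $\omega^0\in I$ with $\omega^0_n\ne0$, and let $m_0$ be the minimum of $\beta$ on the unit vectors orthogonal to $\omega^0$. Then $0<m_0\le\beta_{n-1}$. \emph{The positivity of $m_0$ is where we use that the shortest axis is unique.} A point where $m_0$ is attained is not a local minimum of $\beta$ on $\Sph$, since all local minima have value $0$. So there are nearly tangent chord directions at $\omega^0$ on which $\beta<m_0$.

Write $\ell_{p,\omega}$ for $\ell_{s,s,\omega}$ when $s^2=p$, so that
\[
\ell_{p,\omega}(\theta)=\sum(\beta_j+p)(\omega_j-\theta_j)^2 .
\]
By the above, we can find $\omega^1\in I$ and $p_1\in(-m_0,0)$ with $\ell_{p_1,\omega^0}(\omega^1)<0$. We next choose a closed spherical cap $\Sigma\subset I\setminus\{\omega^1\}$ centered at $\omega^0$. We take it so small that $\ell_{p,\omega}(\theta)\ge c_1|\omega-\theta|^2$ for $p\ge p_1$ and $\omega,\theta\in\Sigma$, with some $c_1>0$.

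\emph{Step 2: a second confocal parameter.}
Expand
\[
h(\Aop_s\omega)=\sum_Y h_Ye_Y(s)Y(\omega),\qquad k(\Aop_s\omega)=\sum_Y k_Ye_Y(s)Y(\omega).
\]
By Lemma \ref{lem-lame}(b), the coefficients grow subexponentially in $l$. So do
\[
g_Y=e_Y'(a)h_Y-k_Y,\qquad b_Y=h_Y-g_Yf_Y(a).
\]
Thus $g=\sum g_YY$ is an analytic functional on $\Sph$, namely the boundary value of $\partial_sh-k$.

Such boundary values are local \cite{Kom}. Indeed, they are given by Green's formula against solutions of the Cauchy problem, and over $I$ the surface of integration may be moved to the boundary. So on $I$, the functional $g$ coincides with the analytic function $\partial_sh-k$, which equals $2\partial_sh$ by Lemma \ref{lem-pair}. We write $g=1_\Sigma g+\tilde g$. The support $K$ of $\tilde g$ misses the interior of $\Sigma$.

For $0<s<s'\le a$, put
\[
F(s,s',\omega)=\sum_Ye_Y(s)\big(g_Yf_Y(s')+b_Ye_Y(s')\big)Y(\omega).
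\]
By Lemma \ref{lem-lame}, the series converges with all its derivatives, and $\Pop_sF=\Pop_{s'}F=0$. At $s'=a$, we have $F=h(\Aop_s\omega)$ and $\partial_{s'}F=k(\Aop_s\omega)$. These Cauchy data are analytic near $(a,\omega^0)$. By the Cauchy--Kovalevskaya and Holmgren theorems, $F$ extends analytically to a neighborhood of $(a,a,\omega^0)$.

The function $Z=F(s,s',\omega)+F(s',s,\omega)$ solves both equations there. By Lemma \ref{lem-pair}, all of $Z$, $\partial_sZ$, $\partial_{s'}Z$, $\partial_s\partial_{s'}Z$ vanish at $s=s'=a$. Uniqueness for the Cauchy problem, first in $s$ and then in $s'$, gives $Z=0$. In particular, \emph{$F$ vanishes on the diagonal $s=s'$}.

Put $\Psi(\ell)=\tilde g(\ell^{-\gamma})$. We insert Lemma \ref{lem-lame}(d) in the definition of $F$ and let $s\uparrow s'$. For $p=s^2$ slightly less than $a^2$ and $\omega$ near $\omega^0$, we obtain
\begin{equation}\label{eq-key}
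\Psi(\ell_{p,\omega})=-\int_\Sigma\ell_{p,\omega}^{-\gamma}\,g\,\diff\theta-\frac1{c_0}\sum_Yb_Y\,e_Y(s)^2\,Y(\omega).
\end{equation}

\emph{Step 3: passing the focal ellipsoid.}
The right side of \eqref{eq-key} is holomorphic in $(p,\omega)$ near $[p_1,a^2)\times\{\omega^0\}$. For the integral, use polar coordinates about $\omega$. By Step 1, $\ell_{p,\omega}$ is the squared radius times a positive analytic function, and $2\gamma=n-2$, so the singularity cancels against the area element. For the series, use Lemma \ref{lem-lame}(a),(c). By the Bernstein--Walsh inequality, exponential decay of polynomials of degree at most $l$ persists on a complex neighborhood.

We claim that $\omega^1\notin K$. Suppose otherwise. The function $\ell_{p,\omega^0}$ increases with $p$, is positive on $K$ for $p>0$, and is negative at $\omega^1$ for $p=p_1$. So there is a $p_0\in(p_1,0]$ such that $\ell_0=\ell_{p_0,\omega^0}$ has minimum $0$ on $K$. By analytic continuation, \eqref{eq-key} holds near $(p_0,a^2)\times\{\omega^0\}$.

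Let $s_0^2=p_0$. The function $\Phi(s,s',\omega)=\Psi(\ell_{s,s',\omega})$ is holomorphic near the diagonal points $(s,s,\omega^0)$ with $p_0<s^2<a^2$. It is symmetric in $s,s'$ by \eqref{eq-ivory}, and it solves $\Pop_s\Phi=0$. The hypersurface $s=s'$ is non-characteristic for $\Pop_s$. The Cauchy data of $\Phi$ on it are given by \eqref{eq-key} and by $(\partial_s-\partial_{s'})\Phi=0$, and they are holomorphic near $(s_0,\omega^0)$. So by the Cauchy--Kovalevskaya theorem, $\Phi$ extends holomorphically to a neighborhood of $(s_0,s_0,\omega^0)$.

The extension is symmetric. If $s_0=0$, it is also invariant under $(s,s')\mapsto(-s,-s')$, because the Cauchy problem is. In either case, it is a holomorphic function of $\omega$, $p=ss'$ and $r=(s-s')^2$. In these variables, the coefficients in \eqref{eq-ivory} are
\[
\xi_j=\omega_j\sqrt{(\beta_j+p)^2+\beta_jr}\quad(j<n),\qquad\xi_n=p\,\omega_n,\qquad c=\beta(\omega)+2p+r .
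\]

We check that $(p,r,\omega)\mapsto(\xi,c)$ is locally invertible at $(p_0,0,\omega^0)$. The matrix $M=\operatorname{diag}(\beta_j+p_0)$ is positive definite on the orthogonal complement of $\omega^0$, since $p_0>-m_0$. Its determinant there equals $\kappa(p_0,\omega^0)\prod_{j<n}(\beta_j+p_0)$, so $\kappa(p_0,\omega^0)>0$. A real variation $(\dot p,\dot r,\dot\omega)$ changes $\ell(\theta)$ by
\[
\dot p\,|\theta-\omega^0|^2-2M\dot\omega\cdot(\theta-\omega^0)+\dot r\Big(1-\sum_{j<n}\frac{\beta_j\omega_j^0\theta_j}{\beta_j+p_0}\Big).
\]
Suppose this vanishes on $\Sph$. Its value at $\omega^0$ is $\dot r\,\kappa(p_0,\omega^0)$, so $\dot r=0$. Its differential at $\omega^0$ then gives $\dot\omega=0$, and finally $\dot p=0$.

Thus $\Psi$ extends holomorphically, in $(\xi,c)$, to a neighborhood of $\ell_0$. Let $T$ be the image of $\tilde g$ under the embedding $\theta\mapsto(\theta,\beta(\theta))$ of $\Sph$ in $\R^{n+1}$. The functions \eqref{eq-ivory} are the affine functions on $\R^{n+1}$ with last coefficient $1$. Since $\Psi$ is homogeneous, it extends to a full neighborhood of $\ell_0$ among the affine functions. This contradicts Lemma \ref{lem-supp}, and the claim follows.

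\emph{Step 4.}
Near $\omega^1$ we now have $2\partial_sh=g=\tilde g=0$, as well as $h=0$. By Holmgren's theorem, $h\equiv0$. Then $u$ is harmonic with zero Cauchy data on $I$, so $u\equiv0$.
\end{proof}

\section{Quadrature domains and an example in four dimensions}\label{sec-ex}

We justify Remark \ref{rem-ex} by combining the planar construction of \cite{Hed} with the rotation used by Karp \cite{Karp}. Let $D\subset\C$ be a simply connected quadrature domain with analytic boundary, symmetric in the real axis and not a disk. Its Schwarz function $S$ is meromorphic near $\bar D$, with $S(z)=\bar z$ on $\partial D$. Fix a real point $z_0\in\partial D$. Let $\psi$ map $D$ conformally onto the upper half-plane, with $\psi(z_0)=\infty$ and $\psi(\bar z)=-\overline{\psi(z)}$.

Choose a nonconstant even real polynomial $P$ which vanishes to high order at the images of the poles of $S$. We can then find holomorphic functions $f,g$ in $D$ with $f'=\imag P(\psi)$ and $g''=-Sf''$. The biharmonic function $U=\re(\bar zf+g)$ satisfies
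\[
\Delta U=-4\im P(\psi),\qquad2\partial_z^2U=(\bar z-S)f''.
\]
So all its second derivatives vanish on the arc $\partial D\setminus\{z_0\}$. After subtracting an affine function, we may assume that $U$ is $3$-flat there. We then replace $U$ by its odd part in $\im z$. This is nontrivial, because $\Delta U$ is odd and nonzero.

On $\Omega=\{(x_1,x')\in\R\times\R^3:x_1+\imag|x'|\in D\}$, put
\[
u(x)=\frac{U(x_1+\imag|x'|)}{|x'|}.
\]
This function is real-analytic, and $\Delta^ju=(\Delta^jU)/|x'|$ for $j=1,2$. Hence $u$ is a nontrivial biharmonic function in $\Omega$ which is $3$-flat on $\partial\Omega\setminus\{(z_0,0)\}$.

\end{document}
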